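\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Ce}{{\mathcal C}}
\newcommand{\De}{{\mathcal D}}
\newcommand{\Fe}{{\mathcal F}}
\newcommand{\Le}{{\mathcal L}}
\newcommand{\Ue}{{\mathcal U}}
\newcommand{\Mod}{{\bf Mod}\,}
\newcommand{\rank}{{\rm rank}}
\newcommand{\identity}{{\rm id}}
\newcommand{\Z}{{\mathbb Z}}
\numberwithin{equation}{section}

\begin{document}

\title{Epireflections and ultraproducts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Bagaria, Casacuberta and Mathias:
if there is a sufficiently large supercompact cardinal, then every absolute
extremal epireflection on an accessible category is determined by a set of
morphisms. By {\L}o\'s's theorem, absolute classes are closed under
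sufficiently complete ultraproducts, so it is enough to embed each object
into an ultraproduct of its small subobjects. This requires only a strongly
compact cardinal, and a variant of the argument applies to all reflections.
The version of the theorem for concrete categories that support elementary
embeddings is obtained as well.
\end{abstract}

\maketitle

\section{Introduction}

Large cardinals are often needed in order to decide whether a property of
algebraic structures can be tested on small substructures. For instance,
Dugas~\cite{Dugas} used a strongly compact cardinal to show that the
intersection of the kernels of all homomorphisms from an abelian group to
$\Z$ can be computed from subgroups of bounded size, and Eda and
Abe~\cite{EA} identified the compactness hypothesis to which this is
equivalent.

In category theory, the corresponding question is whether a reflective class
consists of the objects orthogonal to some set of morphisms. For locally
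presentable categories, Vop\v{e}nka's principle gives an affirmative
answer~\cite{AR}. Bagaria, Casacuberta and Mathias~\cite{BCM} proved that a
supercompact cardinal $\kappa$ suffices for an extremal epireflection on an
accessible category, if the local objects are defined by an absolute formula
and all parameters lie below~$\kappa$. Their most general statement
\cite[Corollary~4.6]{BCM} allows any absolute concrete category that supports
elementary embeddings. With Rosick\'y, they later extended the theorem to
reflections whose equivalences are $\Sigma_2$-definable, by means of a study
of categories in the L\'evy hierarchy, again assuming supercompact
cardinals~\cite{BCMR}.

The proof in \cite{BCM} starts from a nonlocal object~$X$. Supercompactness
provides an elementary embedding $j\colon V\to M$ such that $M$ contains both
$X$ and the restriction of $j$ to~$X$. Absoluteness of the category then shows
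that $M$ regards $X$ as a small subobject of~$j(X)$. This is reflected
to~$V$, and the result follows from a criterion involving transverse sets.

In this article, we show that the theorem for accessible categories is a
matter of compactness. An absolute class is closed under $\kappa$-complete
ultraproducts, and every structure embeds into such an ultraproduct of its
small substructures. Hence an object is local as soon as its small subobjects
are. This proof needs no normal measure, no inner model containing $X$ or
$j\restriction X$, no absoluteness of the category, and no reflection of a
statement about subobjects. It therefore works with a strongly compact
cardinal, and it uses only the upward half of absoluteness.

We treat the general concrete categories of \cite{BCM} as a second case of
the same theorem. There the restrictions $j\restriction X$ are the only
nonidentity morphisms that the hypotheses provide, so we keep the supercompact
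cardinal and the observation from \cite[Theorem~4.5]{BCM} that $X$ is a
subobject of $j(X)$ in~$M$. In that case our proof is a shortening of the
original one, rather than a different argument. No result of \cite{BCM} or
\cite{BCMR} is assumed in either case.

Embedding a structure into an ultraproduct of small substructures is a
classical device, familiar from Mal'cev's treatment of
quasivarieties~\cite{Malcev}. The closest earlier use of it known to us is in
the theorem of Makkai and Par\'e \cite[\S 5.5]{MP} that, given enough strongly
compact cardinals, the closure under subobjects of the image of an accessible
functor is accessible; see especially the ultraproduct proof by Brooke-Taylor
and Rosick\'y~\cite{BR}. Those proofs present the class by means of an
infinitary theory. What we add is that absoluteness can replace such a
presentation, if the ultraproduct is taken inside the ultrapower of the
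universe.

The main proof consists of Proposition~\ref{sub}, Proposition~\ref{closed}
and Theorem~\ref{main}. The remaining results are supplements. We show that,
on accessible categories, the unit need not be an epimorphism at all, and in
Section~5 that some form of strong compactness is necessary for upward
absolute classes.

\section{Preliminaries from category theory}

Our terminology is that of \cite{AR} and~\cite{BCM}. All categories are
\textit{concrete}: objects are treated as sets and morphisms as functions,
the faithful functor to sets being left out of the notation. Thus injective
morphisms are monomorphisms.

An object $X$ is \textit{orthogonal\/} to a morphism $f\colon A\to B$ if each
morphism $A\to X$ factors uniquely through~$f$. It is \textit{$\Fe$-local\/}
if it is orthogonal to every member of~$\Fe$.

A \textit{reflection\/} on a category $\Ce$ is a functor $L\colon\Ce\to\Ce$
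with a natural transformation $\eta\colon{\rm Id}\to L$ such that $\eta_{LX}$
is invertible and equal to $L\eta_X$ for every~$X$. An object $X$ is
\textit{$L$-local\/} if $\eta_X$ is invertible. The $L$-local objects are
closed under isomorphisms, and they are orthogonal to $\eta_A$ for every~$A$.
If they coincide with the $\Fe$-local objects for a set~$\Fe$, then $L$ is an
\textit{$\Fe$-localization}.

An epimorphism $e$ is \textit{extremal\/} if, in each factorization
$e=m\circ g$ with $m$ a monomorphism, $m$ is invertible. In particular, $e$ is
invertible if it is itself a monomorphism. A reflection is an
\textit{extremal epireflection\/} if every $\eta_X$ is an extremal epimorphism.

The following standard remark, which also occurs in the proof of
\cite[Theorem~4.1]{BCM}, is all the category theory that we need.

\begin{proposition}
\label{sub}
Let $(L,\eta)$ be an extremal epireflection and let $m\colon A\to X$ be a
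monomorphism. If $X$ is orthogonal to~$\eta_A$, and in particular if $X$ is
$L$-local, then $A$ is $L$-local.
\end{proposition}

\begin{proof}
We have $m=t\circ\eta_A$ for some~$t$. Hence the extremal epimorphism $\eta_A$
is a monomorphism, so it is invertible.
\end{proof}

\section{Preliminaries from set theory}

We work in ZFC. An \textit{inner model\/} is a transitive model of ZFC
containing the ordinals. A class $\{x\mid\varphi(x,p)\}$ is \textit{upward
absolute\/} with parameter $p$ if $M\models\varphi(x,p)$ implies
$\varphi(x,p)$ for every inner model $M$ containing $x$ and~$p$. It is
\textit{absolute\/} if the converse holds too. As in
\cite[Corollary~4.6]{BCM}, parameters will be taken from the set $V_\kappa$ of
sets of rank less than~$\kappa$. For inaccessible~$\kappa$, these are the sets
of hereditary cardinality less than~$\kappa$.

We recall the ultrapower construction from \cite[Chapter~17]{Jech}. Let
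$\kappa$ be inaccessible and let $\Ue$ be an ultrafilter on a set $I$ which is
\textit{$\kappa$-complete}, that is, closed under intersections of fewer than
$\kappa$ members. ``Almost all $i$'' means all $i$ in some member of~$\Ue$.
The ultrapower $V^I/\Ue$ is isomorphic to an inner model~$M$. Thus each family
of sets $(a_i)_{i\in I}$ determines an element $[a_i]$ of~$M$, which we call
its \textit{ultraproduct}, and every element of $M$ has this form.
\textit{{\L}o\'s's theorem\/} states that, for every formula~$\varphi$,
\begin{equation}
\label{los}
M\models\varphi([a_i],\ldots,[b_i])
\quad\Longleftrightarrow\quad
\varphi(a_i,\ldots,b_i)\mbox{ for almost all $i$.}
\end{equation}
We write $j(a)$ for the ultraproduct of the constant family with value~$a$.
Then $j\colon V\to M$ is an elementary embedding which fixes every element
of~$V_\kappa$. Consequently, ultraproducts of tuples of a fixed length
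$\gamma<\kappa$ are computed coordinatewise:
\begin{equation}
\label{tuples}
[(a_{i,\xi})_{\xi<\gamma}]=([a_{i,\xi}])_{\xi<\gamma}.
\end{equation}

\begin{proposition}
\label{closed}
Let $\kappa$ and $\Ue$ be as above, and let $\Le$ be an upward absolute class
with parameter in~$V_\kappa$. If $A_i\in\Le$ for almost all~$i$, then
$[A_i]\in\Le$.
\end{proposition}

\begin{proof}
Let $\varphi(x,p)$ be the given definition of~$\Le$. Since $j(p)=p$, we have
$M\models\varphi([A_i],p)$ by~\eqref{los}. Hence $\varphi([A_i],p)$ is true.
\end{proof}

An uncountable regular cardinal $\kappa$ is \textit{strongly compact\/} if
every proper $\kappa$-complete filter extends to a $\kappa$-complete
ultrafilter. It is \textit{supercompact\/} if ${\mathcal P}_\kappa(\nu)$
carries a normal measure for every cardinal $\nu\ge\kappa$. Of such a measure
we only need to know that it is a $\kappa$-complete ultrafilter for which
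$j(\kappa)>\nu$ and every subset of $M$ of cardinality at most $\nu$ belongs
to~$M$. Supercompact cardinals are strongly compact, and strongly compact
cardinals are inaccessible; see \cite[Chapter~20]{Jech} or
\cite[\S 22]{Kanamori} for these facts.

A concrete category $\Ce$ is \textit{absolute\/} if the class of triples
$(A,B,f)$, where $A$ and $B$ are objects and $f\in\Ce(A,B)$, is absolute. It
\textit{supports elementary embeddings\/} if the restriction
$j\restriction X\colon X\to j(X)$ is a morphism for each object $X$ and each
elementary embedding $j\colon V\to M$.

Finally, let $\lambda$ be a regular cardinal, $\Sigma$ a many-sorted signature
whose operations and relations have fewer than $\lambda$ arguments, and $T$ a
set of sentences of the infinitary language $L_{\lambda\lambda}(\Sigma)$.
The models of $T$ and all homomorphisms between them form a category~$\Mod T$.
Every accessible category is equivalent to one of this form
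\cite[Theorem~5.35]{AR} and, as in \cite{BCM} and~\cite{BCMR}, definability in
an accessible category refers to such a presentation. Its parameters are
$\lambda$, $\Sigma$ and~$T$.

Suppose that these parameters are in~$V_\kappa$, with $\kappa$ inaccessible,
and call a set or a structure \textit{small\/} if its cardinality is less
than~$\kappa$. Each small structure is isomorphic to one in~$V_\kappa$. By the
L\"owenheim--Skolem theorem, each small subset of a model of $T$ is contained
in a small \textit{submodel}, that is, a small substructure satisfying~$T$.
Indeed, it suffices to close the subset under the operations and under Skolem
functions for the subformulas of~$T$, and these are fewer than $\kappa$
functions, each with fewer than $\lambda$ arguments.

\section{Main results}

Given a reflection $(L,\eta)$ on a category $\Ce$ and a cardinal~$\kappa$,
consider the set
\[
\Fe_\kappa=\{\eta_A\colon A\to LA\mid A\in\Ce\cap V_\kappa\}.
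\]
Every $L$-local object is $\Fe_\kappa$-local, so only the converse is at issue.

\begin{theorem}
\label{main}
Let $(L,\eta)$ be an extremal epireflection on a category $\Ce$ whose class of
local objects is upward absolute. Suppose that the parameters of this class
and of $\Ce$ are in~$V_\kappa$, and that one of the following holds:
\begin{itemize}
\item[{\rm (a)}] $\Ce=\Mod T$ and $\kappa$ is strongly compact.
\item[{\rm (b)}] $\Ce$ is absolute and supports elementary embeddings, and
$\kappa$ is supercompact.
\end{itemize}
Then $L$ is an $\Fe_\kappa$-localization.
\end{theorem}

\begin{proof}
Let $X$ be $\Fe_\kappa$-local. By Proposition~\ref{sub},
\begin{equation}
\label{small}
\mbox{every object in $V_\kappa$ with a monomorphism into $X$ is $L$-local.}
\end{equation}

In case~(a), let $(A_i)_{i\in I}$ be the family of all small submodels of~$X$.
They are $L$-local by~\eqref{small}. The sets $\{i\mid S\subseteq A_i\}$, for
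$S\subseteq X$ small, are nonempty, and an intersection of fewer than $\kappa$
of them is again of this form. Hence they all belong to some $\kappa$-complete
ultrafilter on~$I$. By Proposition~\ref{closed}, $Y=[A_i]$ is an $L$-local
object.

Each element $x$ of $X$ lies in almost all~$A_i$, so $j(x)$ is an element of
$Y$ of the same sort, by~\eqref{los}. Likewise, if a tuple $(x_\xi)$ belongs
to a relation of $X$ or to the graph of an operation, then it does so in
almost all~$A_i$, and therefore $(j(x_\xi))$ does so in~$Y$, by \eqref{los}
and~\eqref{tuples}. Thus $x\mapsto j(x)$ is an injective homomorphism
$X\to Y$, and $X$ is $L$-local by Proposition~\ref{sub}.

In case~(b), we show that $X$ is itself an ultraproduct of $L$-local objects.
Choose a cardinal $\nu>\kappa$ with $X\in V_\nu$ and $|V_\nu|=\nu$, and a
normal measure on~${\mathcal P}_\kappa(\nu)$. Since $M$ contains its subsets
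of cardinality at most~$\nu$, it contains $j\restriction X$ and, by induction
on rank, every element of~$V_\nu$. So we may write $X=[A_i]$ and
$j\restriction X=[m_i]$. Now $[m_i]$ is an injective morphism from $[A_i]$
to~$j(X)$, and $\rank([A_i])<j(\kappa)$. This is also true in~$M$, because
$\Ce$ is absolute. By~\eqref{los}, for almost all $i$ the function $m_i$ is an
injective morphism from $A_i$ to $X$ and $\rank(A_i)<\kappa$. These $A_i$ are
$L$-local by~\eqref{small}, and hence so is~$X$, by Proposition~\ref{closed}.
\end{proof}

Since supercompact cardinals are strongly compact, we obtain both forms of the
theorem of~\cite{BCM}.

\begin{corollary}
Let $\Ce$ be an accessible category, or an absolute category that supports
elementary embeddings, and let $L$ be an extremal epireflection on $\Ce$ with
an absolute class of local objects. If some supercompact cardinal exceeds the
ranks of the parameters involved, then $L$ is an $\Fe$-localization for a set
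of morphisms~$\Fe$. \qed
\end{corollary}

In case~(a), a second use of the same ultrafilter removes the hypothesis
on~$\eta$.

\begin{theorem}
\label{all}
Let $(L,\eta)$ be any reflection on $\Mod T$ whose class of local objects is
upward absolute. If $\kappa$ is strongly compact and all parameters are
in~$V_\kappa$, then $L$ is an $\Fe_\kappa$-localization.
\end{theorem}

\begin{proof}
Let $X$ be $\Fe_\kappa$-local, and choose $(A_i)_{i\in I}$ and the ultrafilter
as in case~(a) above. By~\eqref{tuples}, $M$ is closed under tuples of length
less than~$\kappa$, so $\Sigma$-structures and homomorphisms in the sense of
$M$ are such in~$V$. By Proposition~\ref{closed}, $Y=[LA_i]$ is $L$-local, and
hence so is~$j(Y)$.

As $X$ is $\Fe_\kappa$-local, each inclusion $A_i\to X$ factors as
$t_i\circ\eta_{A_i}$. By \eqref{los} and~\eqref{tuples}, we have homomorphisms
\[
X\stackrel{e}{\longrightarrow}Y\stackrel{t}{\longrightarrow}j(X),
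\qquad e(x)=[\eta_{A_i}(x)],\qquad t=[t_i],
\]
where $\eta_{A_i}(x)$ is defined for almost all~$i$. Their composite is
$j\restriction X$, which is injective and reflects relations. Therefore $e$ is
an isomorphism onto a substructure of~$Y$.

Since $Y$ is $L$-local, $e=g\circ\eta_X$ for some $g\colon LX\to Y$. We claim
that $g$ takes its values in~$e(X)$. The homomorphisms $j(e)\circ t\circ g$
and $(j\restriction Y)\circ g$ from $LX$ to $j(Y)$ both send $\eta_X(x)$ to
$j(e(x))$ for all~$x$. They are therefore equal, as $j(Y)$ is $L$-local. Given
$z\in LX$, write $t(g(z))=[x_i]$ with $x_i\in X$. Then $[e(x_i)]=j(g(z))$, so
$g(z)=e(x_i)$ for almost all~$i$, and the claim follows.

Hence $g=e\circ r$ for a homomorphism $r\colon LX\to X$, and
$r\circ\eta_X=\identity_X$ because $e$ is injective. Then
$\eta_X\circ r\circ\eta_X=\eta_X$, which forces
$\eta_X\circ r=\identity_{LX}$. Thus $X$ is $L$-local.
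\end{proof}

\section{On absoluteness}

We have assumed only upward absoluteness of the class of local objects. The
next example shows that, at this level of generality, extending filters to
complete ultrafilters cannot be avoided. It is an analogue for algebras over a
field of the example of abelian groups studied in~\cite{EA}.

Let $K$ be an infinite field. For a commutative unital $K$-algebra~$A$, let
$L_KA$ be the quotient of $A$ by the intersection of the kernels of all
homomorphisms $A\to K$. This defines an extremal epireflection, whose local
objects are the algebras in which each nonzero element has a nonzero image
under some homomorphism to~$K$. This class is upward absolute with
parameter~$K$, since a homomorphism in an inner model is a homomorphism
in~$V$.

\begin{proposition}
If $L_K$ is an $\Fe$-localization for some set~$\Fe$, then there is a regular
cardinal $\mu$ such that every proper $\mu$-complete filter extends to a
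$|K|^+$-complete ultrafilter.
\end{proposition}

\begin{proof}
Choose $\mu$ regular and greater than the cardinalities of $K$ and of the
domains and codomains of the members of~$\Fe$. These algebras are then
$\mu$-presentable, so the $\Fe$-local objects are closed under $\mu$-directed
colimits. Let $\De$ be a proper $\mu$-complete filter on a set~$I$. The
reduced power $K^I/\De$ is the $\mu$-directed colimit of the local algebras
$K^S$ with $S\in\De$. Being local and nonzero, it admits a homomorphism
to~$K$. Let $h\colon K^I\to K$ be its composite with the projection, and let
\[
\Ue=\{S\subseteq I\mid h(\chi_S)=1\},
\]
where $\chi_S$ is the characteristic function of~$S$. This is an ultrafilter
containing~$\De$. For $f\in K^I$, the characteristic function of
$\{i\mid f(i)\ne h(f)\}$ is a multiple of $f-h(f)$, so $h$ vanishes on it.
Hence every function $I\to K$ is constant on a member of~$\Ue$, which means
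that $\Ue$ is $|K|^+$-complete.
\end{proof}

For countable~$K$, the conclusion says that $\mu$ is $\omega_1$-strongly
compact in the sense of~\cite{BM}. We make no such claim of necessity for
classes that are absolute in both directions.

\begin{thebibliography}{99}

\bibitem{AR}
J. Ad\'amek and J. Rosick\'y, \textit{Locally Presentable and Accessible
Categories}, London Math. Soc. Lecture Note Ser., vol.~189, Cambridge
University Press, 1994.

\bibitem{BCM}
J. Bagaria, C. Casacuberta, and A. R. D. Mathias, Epireflections and
supercompact cardinals, \textit{J. Pure Appl. Algebra} 213 (2009), 1208--1215;
arXiv:math/0703119.

\bibitem{BCMR}
J. Bagaria, C. Casacuberta, A. R. D. Mathias, and J. Rosick\'y, Definable
orthogonality classes in accessible categories are small,
\textit{J. Eur. Math. Soc.} 17 (2015), 549--589.

\bibitem{BM}
J. Bagaria and M. Magidor, Group radicals and strongly compact cardinals,
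\textit{Trans. Amer. Math. Soc.} 366 (2014), 1857--1877.

\bibitem{BR}
A. Brooke-Taylor and J. Rosick\'y, Accessible images revisited,
\textit{Proc. Amer. Math. Soc.} 145 (2017), 1317--1327; arXiv:1506.01986.

\bibitem{Dugas}
M. Dugas, On reduced products of abelian groups,
\textit{Rend. Sem. Mat. Univ. Padova} 73 (1985), 41--47.

\bibitem{EA}
K. Eda and Y. Abe, Compact cardinals and abelian groups,
\textit{Tsukuba J. Math.} 11 (1987), 353--360.

\bibitem{Jech}
T. Jech, \textit{Set Theory}, third millennium edition, Springer, 2003.

\bibitem{Kanamori}
A. Kanamori, \textit{The Higher Infinite}, second edition, Springer, 2003.

\bibitem{MP}
M. Makkai and R. Par\'e, \textit{Accessible Categories: The Foundations of
Categorical Model Theory}, Contemp. Math., vol.~104, Amer. Math. Soc., 1989.

\bibitem{Malcev}
A. I. Mal'cev, \textit{Algebraic Systems}, Springer, 1973.

\end{thebibliography}

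\end{document}
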